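\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\del}{\partial}
\newcommand{\rk}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}

\title{Tight contact structures on $L$--space surgeries along twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The only closed, irreducible $3$--manifolds known to carry no positive, tight contact structure are the $(2k-1)$--surgeries on the torus knots $T_{2,2k+1}$. These manifolds are $L$--spaces, and the knots form a twist family. We prove that no other twist family behaves in this way: apart from the knots $T_{2,2k+1}$, any twist family contains only finitely many knots having an $L$--space surgery without positive, tight contact structures. For positive knots the result is effective. The new contact structures come from faces of the Thurston norm ball of the link formed by the knot and the twisting circle.
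\end{abstract}

\maketitle

\section{Introduction}

It is not known which closed, oriented $3$--manifolds carry positive, tight contact structures. Etnyre and Honda~\cite{EH} showed that $(+1)$--surgery on the right--handed trefoil carries none. Lisca and Stipsicz~\cite{LS3} proved that a Seifert fibered manifold carries one unless it is orientation--preserving diffeomorphic to $S^3_{2k-1}(T_{2,2k+1})$ for some $k\geq1$. Among irreducible manifolds the open case is that of hyperbolic rational homology spheres. Those which are not $L$--spaces are conjectured to carry taut foliations, hence tight contact structures. For $L$--spaces no such mechanism is available.

Call a nontrivial knot $K\subset S^3$ an \emph{$L$--space knot} if some positive surgery on it is an $L$--space. If $K$ has genus $g$, then $S^3_r(K)$ is an $L$--space exactly for $r\geq 2g-1$~\cite{OS}. Lisca and Stipsicz~\cite{LS1} found tight structures for all $r\neq 2g-1$ when $K$ has a Legendrian representative with Thurston--Bennequin number $2g-1$. The slopes $r>2g-1$ are now settled for all $L$--space knots (Mark and Tosun~\cite{MT}; see also~\cite{HP}), and the negative slopes for all knots (Li, Wan and Zhou~\cite{LWZ}). For $L$--spaces obtained by surgery on a knot, this leaves one question:
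\begin{enumerate}
\item[(Q)] If $K$ is an $L$--space knot of genus $g$, does $S^3_{2g-1}(K)$ carry a positive, tight contact structure?
\end{enumerate}
All the known irreducible manifolds without tight structures occur in (Q), so this is a natural place to look for hyperbolic ones. The slope $2g-1$ corresponds to contact surgery coefficient zero in~\cite{LS1}, and it is excluded from the results of~\cite{KT} on hyperbolic knots. The methods of~\cite{LS2,LS3}, which answer (Q) for torus knots, depend on the Seifert fibration.

The knots $T_{2,2k+1}$ are obtained from one another by twisting. In this paper we show that twisting produces no other infinite family of negative answers to~(Q).

Let $K_0\subset S^3$ be a knot and $c$ an unknot disjoint from it. The \emph{twist family} of $(K_0,c)$ consists of the knots $K_n$, $n\in\Z$, obtained from $K_0$ by $(-\frac1n)$--surgery on $c$, that is, by $n$ right--handed full twists.

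\begin{thm}\label{t:main}
Let $\{K_n\}$ be any twist family. With the exception of the torus knots $T_{2,2k+1}$ and of finitely many other knot types, every $L$--space obtained by surgery on a knot $K_n$ carries a positive, tight contact structure.
\end{thm}

Twisting is a principal source of hyperbolic $L$--space knots, including ones of tunnel number greater than one~\cite{Mo}. Theorem~\ref{t:main} applies to all such families, with no assumption on $K_0$ or $c$.

We deduce it from an effective statement. Write $g_n$ for the genus of $K_n$, and $\ell$ for the absolute value of the linking number of $K_0$ and $c$. We say that $(K_0,c)$ is \emph{efficient} if $\ell\geq2$ and
\begin{itemize}
\item $c$ bounds a disk meeting $K_0$ in $\ell$ points,
\item $K_0$ bounds a Seifert surface of genus $g_0$ meeting $c$ in $\ell$ points,
\item $g_1=g_0+\frac12\ell(\ell-1)$.
\end{itemize}

\begin{thm}\label{t:effective}
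Let $(K_0,c)$ be efficient, and let $K_n$ be an $L$--space knot. Suppose that either
\begin{enumerate}
\item[(i)] $n\geq 2g_0+\ell$, or
\item[(ii)] $n\geq2$, and $K_0$ is an $L$--space knot or the unknot.
\end{enumerate}
Then $S^3_{2g_n-1}(K_n)$ carries a positive, tight contact structure if and only if $K_n\neq T_{2,2g_n+1}$.
\end{thm}

For positive knots this closes the gap left in~\cite[Theorem~1.1]{LS1}, under the same hypotheses.

\begin{cor}\label{c:positive}
Let $K_n$ be obtained from a positive diagram of a knot $K_0$ by inserting $n$ right--handed full twists on $\ell\geq2$ adjacent, coherently oriented strands. Suppose that $K_n$ is an $L$--space knot other than $T_{2,2g_n+1}$, and that (i) or (ii) holds. Then $S^3_r(K_n)$ carries a positive, tight contact structure for every rational number $r$.
\end{cor}

\rk{Remarks} (1) The structures of~\cite{HP,LWZ} come from the extremal Alexander gradings of the Floer homology of the knot complement. At the slope $2g-1$ it is exactly those gradings which are involved in a cancellation. We reach an intermediate grading by using a face of the Thurston norm ball of $K_0\cup c$ adjacent to the one which contains the Seifert surface of $K_n$. For $T_{2,2k+1}$ and its $2$--braid axis the norm is degenerate, and there is no such face.

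(2) We do not answer (Q) for every $L$--space knot. The argument needs enough twisting, in the sense of (i) or (ii), and says nothing about the first few members of a family.

\medskip
Section~\ref{s:background} collects the results we quote and proves a criterion for a positive answer to (Q). Theorem~\ref{t:effective} is proved in Section~\ref{s:effective}. Theorem~\ref{t:main} and Corollary~\ref{c:positive} are proved in Section~\ref{s:main}.

\section{Knot complements and contact invariants}\label{s:background}

Floer homology is taken with $\Z/2\Z$ coefficients, and contact structures are positive and cooriented. If the Ozsv\'ath--Szab\'o invariant $c(\xi)\in\hf(-Y)$ is nonzero then $\xi$ is tight. Legendrian surgery preserves the nonvanishing of $c(\xi)$ \cite[Corollary~2.3]{LS1}.

\subsection*{Floer simple knots}

Let $J$ be a knot in an $L$--space $Y$, with exterior $Z$ and meridian $m$. It is \emph{Floer simple} if $\dim\hfk(Y,J)=|H_1(Y;\Z)|$. We use the following results.
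\begin{enumerate}
\item[(F1)] If $J$ has a connected rational Seifert surface $S$ with $-\chi(S)<|m\cdot\del S|$, then $J$ is Floer simple (Ni and Wu~\cite{NW}).
\item[(F2)] Suppose that $Z$ has two distinct $L$--space fillings. Every slope in the open arc between them which avoids the rational longitude gives an $L$--space filling with Floer simple core (J.~and S.~Rasmussen~\cite{RR}).
\item[(F3)] If $J$ is Floer simple, $Z$ is irreducible and $H_1(Z;\Z)\cong\Z$, then the extremal group of $\hfk(Y,J)$ has dimension one, and so $Z$ fibers over the circle \cite{Ni,Ju,NW}.
\item[(F4)] If $Z$ fibers, the resulting rational open book supports a contact structure $\xi$~\cite{BEV}, and $c(\xi)$ is the image in $\hf(-Y)$ of the generator of the lowest nonzero level of the knot filtration (Hedden and Plamenevskaya~\cite{HP}). In particular, $c(\xi)\neq0$ if $J$ is Floer simple.
\end{enumerate}

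\subsection*{Sutures on a knot complement}

Let $K\subset S^3$ be a knot of genus $g>0$ with exterior $M$, meridian $\mu$, longitude $\lambda$ and oriented Seifert surface $F$. A primitive class $v=p_v\mu+q_v\lambda$ has slope $p_v/q_v$. Let $\Gamma_v\subset\del M$ consist of two curves of that slope, and put
\[
G_v=SFH(-M,-\Gamma_v).
\]
We also index these groups by slopes. A contact structure $\zeta$ on $M$ with convex boundary and dividing set $\Gamma_v$ has an invariant $EH(\zeta)\in G_v$. This invariant is nonzero if $(M,\zeta)$ embeds in a closed contact manifold with nonzero Ozsv\'ath--Szab\'o invariant~\cite{HKM1}.

Make $\del F$ Legendrian, meeting $\Gamma_v$ minimally. Let $A(\zeta)$ be the Euler number of $\zeta$ on $F$ relative to the tangent field of $\del F$. It depends only on the relative spin$^c$ structure of $\zeta$. We thus get a grading $A$ on $G_v$, in which $EH(\zeta)$ has degree $A(\zeta)$ and the action of $\mu$ on relative spin$^c$ structures changes the degree by $\pm2$. By Juh\'asz's adjunction inequality and decomposition theorem~\cite{Ju}, for $p_v\neq0$ the group $G_v$ is supported in the range
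\begin{equation}\label{e:range}
|A|\leq 2g-1+|p_v|,
\end{equation}
and it is nonzero at both ends of this range.

Suppose that $w,v$ is a basis of $H_1(\del M;\Z)$, and that one passes from $w$ to $v$ by a rotation of less than $\pi$ in the direction of decreasing slopes. There are two \emph{basic slices} which can be attached to $(M,\Gamma_w)$ to give $(M,\Gamma_v)$. Their relative Euler numbers on the annulus $\lambda\times[0,1]$ are $\pm(p_v-p_w)$, and we call the sign in this formula the sign of the slice. All the basic slices of a universally tight, minimally twisting $T^2\times[0,1]$ have the same sign~\cite{Ho}.

Attaching a slice induces a map $G_w\to G_v$ which respects the invariants $EH$ and shifts $A$ by the Euler number of the slice~\cite{HKM2}. Put $u=w-v$. By Honda's bypass exact triangle (see \cite{EVZ,LeS} for a proof), the sequence
\begin{equation}\label{e:bypass}
G_u\longrightarrow G_w\longrightarrow G_v
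\end{equation}
is exact when the two maps are induced by basic slices of opposite signs.

\subsection*{The dual knot in the $(2g-1)$--surgery}

Let $K$ be an $L$--space knot, let $Y=S^3_{2g-1}(K)$, and let $J\subset Y$ be the core of the surgery. Then $G_{2g-1}=\hfk(-Y,J)$, and this group has dimension $2g+1$ \cite{Ra,He}. Two of its summands lie over the same spin$^c$ structure on $Y$ exactly when their degrees agree modulo $4g-2$.

Each of the $2g-1$ spin$^c$ structures carries a group of odd dimension. By~\eqref{e:range}, the degrees $\pm(4g-2)$ both occur, and they lie over the same spin$^c$ structure. That structure therefore carries a group of dimension three, and
\begin{equation}\label{e:one}
\text{every class $A\not\equiv0\pmod{4g-2}$ carries a group of dimension one.}
\end{equation}

Now suppose that $J$ is Legendrian for a contact structure $\xi$ on $Y$. The invariant $\widehat{\mathfrak L}(J)\in\hfk(-Y,J)$ of~\cite{LOSS} is represented by a single generator of a doubly pointed Heegaard diagram. After one base point is forgotten, this generator is still a cycle, and it represents $c(\xi)$. Stipsicz and V\'ertesi~\cite{SV} identify $\widehat{\mathfrak L}(J)$ with the invariant $EH$ of the complement of a standard neighborhood of $J$, enlarged by a basic slice ending at the meridional slope. The two signs of the slice correspond to the two orientations of $J$.

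These results are stated in~\cite{LOSS,SV} for null--homologous knots. The definition of the generator and the comparison of Heegaard diagrams in~\cite{SV} do not use that assumption; compare \cite[Section~3]{LWZ}.

\subsection*{A criterion}

Let $\xi$ be a contact structure on $S^3_r(K)$ for which the core $K^*$ of the surgery is a transverse knot. Identify $M$ with the complement of a small standard neighborhood of $K^*$. The radial vector field of that neighborhood is tangent to $\xi$. Let $E(\xi)$ denote the Euler number of $\xi$ on $F$ relative to this vector field.

\begin{prop}\label{p:criterion}
Let $K$ be an $L$--space knot of genus $g$, let $r>2g$ be rational, and let $\xi$ be as above. If
\[
c(\xi)\neq0\quad\text{and}\quad |E(\xi)|<2g-1,
\]
then $S^3_{2g-1}(K)$ carries a contact structure with nonzero Ozsv\'ath--Szab\'o invariant.
\end{prop}

The proof compares supports in the bypass triangle, a device used for instance in~\cite{LY}.

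\begin{proof}
A punctured standard neighborhood of $K^*$ is a product $T^2\times(t_0,t_1)$ with contact form $\cos t\,dx-\sin t\,dy$. The slopes of the characteristic foliations of its tori decrease to $r$ as one approaches $K^*$. Remove $K^*$, and prolong the product by the same formula until the slope has passed $0$. Choose a sequence
\[
r_0>r_1>\dots>r_{k-1}=2g>r_k=2g-1
\]
of rational numbers, with $r_0$ slightly larger than $r$, in which consecutive terms are Farey neighbors. Perturb the tori with these slopes to be convex with two dividing curves. Let $\zeta_i$ be the contact structure on the copy of $M$ bounded by the $i$-th torus. Then $\zeta_{i+1}$ is obtained from $\zeta_i$ by attaching a basic slice. Since $\zeta_0$ embeds in $\xi$, we have $EH(\zeta_0)\neq0$.

On the torus of slope $0$ the class $\lambda$ is represented by a Legendrian curve. Its tangent field is nowhere parallel to $\del_t$, so the two fields define the same trivialization of the contact planes. The layer between the slopes $r_i$ and $0$ is universally tight and minimally twisting. Hence, writing $p_i$ for the numerator of $r_i$ and $E=E(\xi)$, we have $A(\zeta_i)=E\pm p_i$ with a sign independent of $i$. Reversing the orientation of $F$ if necessary, which does not affect the hypothesis, we may assume that
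\[
A(\zeta_i)=E+p_i.
\]
Thus all our basic slices are positive.

We claim that $EH(\zeta_i)\neq0$ implies $EH(\zeta_{i+1})\neq0$. Let $w$ and $v$ be the classes of slopes $r_i$ and $r_{i+1}$ with $p_w=p_i$ and $p_v=p_{i+1}$. These two numerators are distinct, because the slopes are Farey neighbors and are at least $1$. Both are at least $2g-1$.

By~\eqref{e:bypass}, the kernel of $G_w\to G_v$ is the image of $G_u$ under a map of degree $-(p_w-p_u)=-p_v$. By~\eqref{e:range} this image lies in degrees at most
\begin{align*}
2g-1+|p_w-p_v|-p_v&=p_w+2g-1-2\min\{p_w,p_v\}\\
&\leq p_w-(2g-1)<p_w+E.
\end{align*}
So the kernel does not contain $EH(\zeta_i)$, and the claim follows. We conclude that $EH(\zeta_k)\neq0$.

The slopes $2g$ and $2g-1$ are at distance one. We may therefore extend $\zeta_{k-1}$ to a contact structure $\xi'$ on $Y=S^3_{2g-1}(K)$ by gluing in a standard neighborhood of a Legendrian knot $J$. For one orientation of $J$ we have
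\[
\widehat{\mathfrak L}(J)=EH(\zeta_k)\neq0.
\]
The degree $E+2g-1$ of this class lies strictly between $0$ and $4g-2$. By~\eqref{e:one} the class generates all of $\hfk(-Y,J)$ over its spin$^c$ structure, so there the spectral sequence converging to $\hf(-Y)$ has no further differentials. The cycle representing $\widehat{\mathfrak L}(J)$ is thus nonzero in $\hf(-Y)$, that is, $c(\xi')\neq0$.
\end{proof}

\section{The proof of Theorem~\ref{t:effective}}\label{s:effective}

\subsection*{The link exterior}

For the moment let $(K_0,c)$ be any pair with $\ell\geq2$, oriented so that the linking number is positive. Its exterior $X$ is irreducible, and the two boundary tori $T_K$ and $T_c$ are incompressible. Let $\mu,\lambda$ be the meridian and longitude of $K_0$, and $m,l$ those of $c$. Then $\mu,m$ is a basis of $H_1(X;\Z)$, and
\[
\lambda=\ell m,\qquad l=\ell\mu .
\]
Let $\phi_0,\sigma$ be the dual basis of $H^1(X;\Z)$. Restriction of cohomology classes to either boundary torus is injective.

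The exterior of $K_n$ is obtained by filling $T_c$ along $m_n=m-nl$. The core $c_n$ of this filling is an unknot, which we orient so that $m_n$ is its positive meridian. The Seifert surfaces of $K_n$ are dual to
\[
\phi_n=\phi_0+n\ell\sigma,
\]
and their intersection number with $c_n$ is $\phi_n(l)=\ell$. The slope $s$ for $K_0$ is the slope $s+n\ell^2$ for $K_n$.

Let $x$ be the Thurston seminorm on $H^1(X;\R)$~\cite{Th}. We take norm--minimizing surfaces to have no closed components, and to have coherently oriented boundary on each torus. Every component of such a surface meets both tori. A norm--minimizing surface for $\phi_n$ or for $\sigma$ has one boundary curve on one torus and $\ell$ on the other, so it is connected. Therefore
\begin{equation}\label{e:lower}
x(\phi_n)\geq 2g_n-1+\ell,\qquad x(\sigma)\geq\ell-1.
\end{equation}

The seminorm $x$ is the maximum of finitely many integral linear functionals, one for each maximal cone on which it is linear. We call them the \emph{vertices}. The parity of $x(\alpha)$ is that of the number of boundary curves of a norm--minimizing surface, so it depends only on $\alpha$ modulo $2$. Since every open cone contains integral classes of every residue, any two vertices are congruent modulo $2$.

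We need to control what happens to a surface when its boundary on one torus is capped off. General results on the behavior of the norm under filling are due to Baker and Taylor~\cite{BT}. The following elementary statement suffices here.

\begin{lem}\label{l:cap}
Let $\alpha_1,\alpha_2\in H^1(X;\Z)$ be linearly independent classes spanning a cone on which $x$ is linear, and let $\alpha=a\alpha_1+b\alpha_2$ with $a,b$ positive integers. Suppose that the restriction of $\alpha$ to a boundary torus $T$ has divisibility $d<a+b$. Let $Z$ be the filling of $T$ along the slope on which $\alpha$ vanishes.

Then $Z$ is irreducible, and $\alpha$ is dual to a norm--minimizing surface $S$ such that the capped surface $\widehat S$ is norm--minimizing in $Z$. If $\widehat S$ is a fiber of $Z$, then $S$ is a fiber of $X$.
\end{lem}

\begin{proof}
Choose transverse, incompressible, norm--minimizing surfaces $F_1,F_2$ dual to $\alpha_1,\alpha_2$. Arrange that their boundaries are linear, and that no circle of $F_1\cap F_2$ bounds a disk in either surface. On each torus the curves $\del F_1$ and $\del F_2$ intersect, always with the same sign. The two ends of an arc of $F_1\cap F_2$ have opposite signs, so every such arc joins $T_K$ to $T_c$.

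Form the oriented double curve sum of $a$ copies of $F_1$ and $b$ copies of $F_2$. There are no inessential curves or arcs of intersection, so no sphere or disk is created, and the sum is norm--minimizing. Discard its closed components to get $S$. Cutting $X$ along $S$ gives a taut sutured manifold $N$.

Near an arc of $F_1\cap F_2$ the surface $S$ consists of $a+b$ parallel, coherently oriented sheets. Between consecutive sheets lie $a+b-1$ disjoint product disks of $N$, each running from $T_K$ to $T_c$. They meet the $d$ annuli of $T\setminus\del S$ in cyclic order. We can therefore select $d$ of them, one for each annulus.

Cutting $Z$ along $\widehat S$ gives the sutured manifold $\widehat N$ obtained from $N$ by attaching a $2$--handle along each of the $d$ annuli. Each handle cancels against the selected disk, so $\widehat N$ is diffeomorphic to the decomposition of $N$ along the $d$ product disks. A sutured manifold is taut, or is a product, if and only if its decomposition along product disks is~\cite{Ga1,Ga2}. All the assertions follow.
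\end{proof}

From now on in this section, $(K_0,c)$ and $n$ are as in Theorem~\ref{t:effective}. In both cases $n\geq2$. Put $x_0=2g_0-1+\ell$. Efficiency and~\eqref{e:lower} give
\[
x(\phi_0)=x_0,\qquad x(\sigma)=\ell-1,\qquad x(\phi_0+\ell\sigma)\geq x(\phi_0)+\ell x(\sigma).
\]
Hence $x$ agrees with a single vertex $e_0$ on the cone spanned by $\phi_0$ and $\sigma$. For $k\geq1$, Lemma~\ref{l:cap} applies to $\phi_k$ with $T=T_c$ and $d=\ell$. Thus
\begin{equation}\label{e:genus}
2g_k-1+\ell=x(\phi_k)=x_0+k\ell(\ell-1)\qquad(k\geq0).
\end{equation}

\subsection*{The degenerate case}

Suppose that $x$ is not a norm. Then some nonzero integral class has norm zero, and $X$ contains an essential annulus joining $T_K$ to $T_c$. Its boundary curve on $T_K$ is not a meridian, because $\ell\geq2$ implies that $\mu$ is not homologous to a curve on $T_c$.

This curve is thus $K_n$ or a cable of $K_n$. It is isotopic to a curve on the boundary of a neighborhood of the unknot $c_n$. A nontrivial cable of a nontrivial knot does not lie on an unknotted torus, so $K_n$ is a positive torus knot $T_{a,b}$. Then $S^3_{2g_n-1}(K_n)$ is Seifert fibered, with exceptional fibers of orders $a$, $b$ and $a+b$. By~\cite{LS3} it carries a tight structure unless $K_n=T_{2,2g_n+1}$.

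The nonexistence statement in Theorem~\ref{t:effective} is also contained in~\cite{LS3}. It remains to construct a tight structure when $x$ is a norm, as we now assume.

\subsection*{The adjacent face}

Consider the positive, convex, piecewise linear function
\[
f(s)=x(s\sigma-\ell\phi_0),\qquad s\in\R.
\]
On each interval of linearity it is given by a vertex. For $s\leq0$ this vertex is $-e_0$. The function $e_0(s\sigma-\ell\phi_0)$ is increasing, and vanishes at
\[
s_0=\frac{\ell x_0}{\ell-1}>x_0.
\]
Let $I=(s_-,s_+)$ be the rightmost maximal interval of linearity whose vertex $e$ is different from $e_0$. Then $s_+>s_0$, because either $s_+=\infty$, or $e_0$ takes the positive value $f(s_+)$ at $s_+$. Since $-e_0$ is negative to the right of $s_0$, we have $e\neq-e_0$. So $s_-\geq0$, and by convexity and parity
\[
e(\sigma)\geq-(\ell-1)+2.
\]

We have $e\leq e_0$ on both $\phi_0$ and $\sigma$, with at least one strict inequality. By~\eqref{e:genus} this gives $e(\phi_n)-\ell<2g_n-1$. On the other hand,
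\[
e(\phi_n)-\ell\geq-x_0-n\ell(\ell-1)+2n\ell-\ell=-(2g_n-1)+2(n-1)\ell .
\]
As $n\geq2$, we conclude that
\begin{equation}\label{e:euler}
|e(\phi_n)-\ell|<2g_n-1.
\end{equation}

Let $e'$ be the vertex immediately to the left of $I$. Then
\[
s_-\,(e-e')(\sigma)=\ell\,(e-e')(\phi_0).
\]
Since $(e-e')(\sigma)\geq2$ and $(e-e')(\phi_0)\leq2x_0$, we get $s_-\leq\ell x_0$. We may therefore choose a rational number $s=p/q\in I$, with $p,q>0$, such that
\begin{equation}\label{e:choice}
s<\ell x_0+1\quad\text{in case (i)},\qquad s>s_0\quad\text{in case (ii)}.
\end{equation}
Put $\eta=p\sigma-q\ell\phi_0$. We require in addition that $p$ be prime to $q\ell$, and that $\eta=a\alpha_1+b\alpha_2$ with $a,b\geq1$ and $a+b>\ell$, where $\alpha_1,\alpha_2$ are independent integral classes in the cone of $e$. This is possible. Indeed, the allowed values of $s$ determine an open cone, which contains a basis $\alpha_1,\alpha_2$ of the lattice, and the fractions $p/q$ with $p$ prime to $q\ell$ and $q$ large are dense.

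\subsection*{A rational open book}

Let $Z$ be obtained from $X$ by filling $T_K$ along the slope $s$, and let $K^*\subset Z$ be the core. The class $\eta$ vanishes on this slope and has divisibility $\ell$ on $T_K$. By Lemma~\ref{l:cap}, $Z$ is irreducible and contains a norm--minimizing surface $\widehat S$, obtained by capping a surface $S\subset X$ dual to $\eta$. It has a single boundary curve, of slope $\ell^2/s>0$ in the basis $m,l$. Moreover
\[
H_1(Z;\Z)=\langle\mu,m\mid p\mu+q\ell m\rangle\cong\Z .
\]
Filling $Z$ along $m_k$ gives
\[
Y_k=S^3_{s+k\ell^2}(K_k),\qquad\text{and}\qquad \eta(m_k)=q(s+k\ell^2)>0\quad(k\geq0).
\]
In both cases $s+n\ell>2g_0$, so~\eqref{e:genus} gives
\begin{equation}\label{e:large}
s+n\ell^2>2g_n.
\end{equation}
In particular $Y_n$ is an $L$--space.

We claim that, for some $k$ with $1\leq k\leq n$, the manifold $Y_k$ is an $L$--space in which $c_k$ is Floer simple. In case (i) we have $n>x_0$, and~\eqref{e:choice} gives
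\[
f(s)-s\leq(\ell-2)s+\ell x_0\leq\ell(\ell-1)x_0+\ell-2<n\ell^2 .
\]
Therefore $-\chi(\widehat S)\leq qf(s)<\eta(m_n)$, and the claim holds with $k=n$ by (F1). In case (ii) we have $s>2g_0$, so $Y_0$ is an $L$--space as well as $Y_n$. The class $\eta$ is positive on all positive combinations of $m_0$ and $m_n$, and $m_1$ is one of them. The claim holds with $k=1$ by (F2).

By (F3) the manifold $Z$ fibers. Its fiber is $\widehat S$, since a norm--minimizing surface without closed components in a fibered class is isotopic to the fiber~\cite{Th}. By Lemma~\ref{l:cap}, $X$ fibers with fiber $S$.

Choose the monodromy $h$ of $\widehat S$ to be the identity near $\del\widehat S$, and to permute the $\ell$ capping disks preserving polar coordinates $(\rho,\theta)$. Choose a Liouville form $\beta$ on $\widehat S$ which is standard near the boundary and equals $\rho^2d\theta$ on these disks. The Thurston--Winkelnkemper construction gives a contact form
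\[
\beta_t+C\,dt,\qquad C\gg0,
\]
on $Z$, where $\beta_t$ interpolates between $\beta$ and $h^*\beta$. Its Reeb field is positively transverse to the fibers, and $K^*$ is a transverse knot with standard neighborhood $\overline{Z\setminus X}$. For large $C$ the characteristic foliation of $\del Z$ is linear, with slope close to $\ell^2/s$ and hence positive.

For $j\geq1$, attach to $Z$ a torus--invariant collar in which the slope decreases to $-\frac1j$, and collapse the characteristic curves of its last torus. This defines a contact structure $\xi_j$ on $Y_j$. It is supported by the rational open book with page $\widehat S$ and binding $c_j$~\cite{BEV}. Since $\eta(m_j)>0$, the knot $c_j$ is positively transverse with the orientation fixed above. By the claim and (F4), $c(\xi_k)\neq0$.

Each of these collars contains a torus of slope $0$. When made convex, it bounds in $Y_j$ a tight solid torus with two dividing curves parallel to the longitude $l$. Such a solid torus is a standard neighborhood of a Legendrian knot~\cite{Ho}. As $m_{j+1}=m_j-l$, the structure $\xi_{j+1}$ is obtained from $\xi_j$ by Legendrian surgery. Therefore
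\begin{equation}\label{e:nonzero}
c(\xi_n)\neq0 .
\end{equation}

It remains to compute $E(\xi_n)$. Near both components of $\del X$ the radial vector field is tangent to $\xi_n$ and to the fibers. Projection along the Reeb field identifies $\xi_n|_X$ with the plane field tangent to the fibers, and fixes this vector field. The relative Euler class of the latter plane field is $-e$, because $x=e$ near the fibered class $\eta$~\cite{Th}.

The radial field extends over the solid torus around $c_n$ as a section of $\xi_n$ whose oriented zero locus is $c_n$. A Seifert surface of $K_n$ has intersection number $\ell$ with $c_n$. Hence
\[
E(\xi_n)=-e(\phi_n)+\ell .
\]
By \eqref{e:euler}, \eqref{e:large} and \eqref{e:nonzero}, Proposition~\ref{p:criterion} applies to $K_n$ and $\xi_n$ with $r=s+n\ell^2$. This completes the proof of Theorem~\ref{t:effective}.\qed

\section{The proofs of Theorem~\ref{t:main} and Corollary~\ref{c:positive}}\label{s:main}

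\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $S^3_r(K)$ is an $L$--space with no positive, tight contact structure. Then $K$ is nontrivial, and $r>0$ by \cite[Theorem~1.1]{LWZ}. So $K$ is an $L$--space knot. In particular it is fibered~\cite{Ni} and $\tau(K)=g(K)$, so that its open book supports the tight structure on $S^3$~\cite{He2}. The slopes $r>2g(K)-1$ are excluded by (F2) and (F4). Hence $r=2g(K)-1$.

We may therefore assume that $\{K_n\}$ contains infinitely many distinct $L$--space knots. Then every disk bounded by $c$ meets $K_0$ at least twice. Baker and Motegi~\cite{BM} proved that if such a family contains infinitely many fibered knots supporting the tight structure on $S^3$, then the wrapping number of $K_0$ about $c$ equals its winding number. Thus $\ell\geq2$, and $c$ bounds a disk meeting $K_0$ in $\ell$ points. By~\eqref{e:lower}, $x(\sigma)=\ell-1$.

For any diagram of a knot, $2\tau-1$ is at least the writhe minus the number of Seifert circles~\cite{Li}. Applying this to the mirror images of the $K_n$, we see that $\tau(K_n)\to-\infty$ as $n\to-\infty$. So only finitely many of the $K_n$ with $n<0$ are $L$--space knots.

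The direction of $\phi_n$ tends to that of $\sigma$ as $n\to\infty$. Hence there is an integer $n_0$ such that $x$ is linear on the cone spanned by $\phi_{n_0}$ and $\sigma$. For $n>n_0$, apply Lemma~\ref{l:cap} to
\[
\phi_n=\phi_{n_0}+(n-n_0)\ell\sigma
\]
with $T=T_c$. It shows that $K_n$ has a minimal genus Seifert surface meeting $c_n$ in $\ell$ points, and that $2g_n-1=x(\phi_n)-\ell$. In particular $g_{n+1}-g_n=\frac12\ell(\ell-1)$.

The pair $(K_{n_0+1},c_{n_0+1})$ is therefore efficient. By case (i) of Theorem~\ref{t:effective}, question (Q) has a positive answer for every $L$--space knot $K_n\neq T_{2,2g_n+1}$ with $n$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:positive}]
Let $c$ be a small circle around the $\ell$ strands. Seifert's algorithm applied to a positive diagram gives a surface of minimal genus. Place its disks below the projection plane. The surface obtained for $K_0$ then meets $c$ in $\ell$ points, one under each strand. A full twist adds $\ell(\ell-1)$ crossings and no Seifert circles. So $(K_0,c)$ is efficient, and Theorem~\ref{t:effective} settles the slope $r=2g_n-1$.

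The positive knot $K_n$ has slice genus $g_n$ and maximal Thurston--Bennequin number $2g_n-1$~\cite{Ta}. All the other slopes are therefore covered by \cite[Theorem~1.1]{LS1}.
\end{proof}

\end{document}
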